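\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{algorithms}[theorem]{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\bigo}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}

\title{Cliques and Rare Pairs in Biased Maker--Breaker Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $(m:b)$ clique game, Maker and Breaker take turns claiming $m$ and $b$ edges of $K_n$, and Maker tries to own as large a complete graph as possible. Beck solved the game for $m=b=1$ and asked whether the answer for $m=b=2$ is still $2\log_2 n-2\log_2\log_2 n+\bigo(1)$. We prove that it is. More generally, for all fixed $m$ and $b$, Maker can reach the clique number of the random graph $G(n,m/(m+b))$ up to an additive constant. For $m=2$ and $b\le 3$, Breaker can stop her from exceeding it by more than a constant.
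\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}

Fix positive integers $m$ and $b$. The \textbf{$(m:b)$ clique game} is played on the edges of the complete graph with vertex set $[n]=\{1,\ldots,n\}$. At the start all edges are \textbf{free}. In each \textbf{round}, Maker claims $m$ free edges and then Breaker claims $b$ free edges. A player who finds too few free edges takes all of them, and the game ends when none are left. We write $\cl(n;m,b)$ for the largest $k$ such that Maker has a strategy to claim all edges of some copy of $K_k$. Biased games of this kind go back to Chv\'atal and Erd\H{o}s~\cite{CE}.

\subsection{Notation}

The biases $m$ and $b$ are fixed and $n$ is sufficiently large. Implicit constants may depend on any parameter that has been fixed. We put $c=1+b/m$. \emph{Logarithms with no base shown are to base $c$}, and $\ln$ is the natural logarithm. For $S\subseteq[n]$, we write $E(S)$ for the set of all pairs in $S$. The closed neighbourhood of a vertex $v$ in a graph $R$ is $N_R[v]$. Finally, let
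$$
k^* \ :=\ 2\log n-2\log\log n+2\log(e/2)+1 .
$$
The random graph $G(n,1/c)$, which models a game between two random players, has clique number $k^*+\bigo(1)$ with high probability.

\subsection{Main Results---The $(2:2)$ Game}

Beck~\cite{BeckSecond,BeckBook} proved that $\cl(n;1,1)=\lfloor k^*-2+o(1)\rfloor$, so optimal play and random play give almost the same outcome. He asked whether this persists, up to an additive constant, when both players claim two edges at a time~\cite[Open Problem~31.1]{BeckBook}. His biased version of the Erd\H{o}s--Selfridge criterion gives the following upper bound.

\begin{observation}[\cite{BeckRemarks}]\label{obs:ES}
If $\binom nk(1+b)^{-\binom k2/m}<1/(1+b)$, then $\cl(n;m,b)<k$.
\end{observation}

For the $(2:2)$ game this bound is about $2.52\log_2 n$. Gebauer~\cite{Gebauer} recorded both halves of Beck's question as open. She also showed that the analogous statement for the $(m:m)$ game is false for $m\ge6$, and remarked that the upper bound might therefore fail for $m=2$. We answer both halves in the affirmative.

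\begin{theorem}\label{thm:22}
We have $\cl(n;2,2)=2\log_2 n-2\log_2\log_2 n+\bigo(1)$.
\end{theorem}

\subsection{Main Results---Other Biases}

For general biases, Beck proposed an exact formula of the form $k^*+\bigo(1)$ \cite[Open Problem~30.2]{BeckBook}. By Gebauer's result it can be too small. We show that it is never too large by more than a constant, and that it is correct up to a constant in three games with $m=2$.

\begin{theorem}\label{thm:main}
For all positive integers $m$ and $b$ there is a constant $C$ with the following properties.
\begin{itemize}
\item[(a)] Maker has a strategy that builds $K_k$ for every $k\le k^*-C$.
\item[(b)] If $m=2$ and $b\in\{1,2,3\}$, then Breaker has a strategy that prevents $K_k$ for every $k\ge k^*+C$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:22} is the case $m=b=2$. Part~(a) and Observation~\ref{obs:ES} also give $\cl(n;1,b)=k^*+\bigo(1)$ for every $b$. We do not determine the additive constant.

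The proof borrows a term from, and in outline resembles, the work of Gamarnik, Kang and Pra{\l}at~\cite{GKP} on cliques in the semi-random graph process. They single out the coincidence that lets the player beat a simple count and call it a \emph{rare pair}. They show that rare pairs are scarce under any strategy, destroy them by a small deletion, and replay the clique in the order in which it was built.

In our game the harmful coincidence is that two edges of one clique are claimed in the same round. Here is the motivation for the $(2:2)$ upper bound. Each pair of edges that Maker claims together gains her a factor of $4/3$ over the random-graph count. A vertex of the clique lies in fewer than $k$ such pairs, and these gain at most $(4/3)^k\le n^{0.84}$. However, a vertex that we delete to destroy such pairs is nearly determined by the remaining vertices, which should cost her a factor of $n$. Section~\ref{sec:upper} proves that Breaker can enforce this cost.

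\subsection{Structure of the Paper}

Section~\ref{sec:prelim} develops a tool that both players use and reviews earlier work. Maker's strategy is in Section~\ref{sec:lower} and Breaker's is in Section~\ref{sec:upper}. Section~\ref{sec:conclusions} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{First Moments}

From now on $k$ is an integer with $k=k^*+\bigo(1)$, so that $\log n=k/2+\log k+\bigo(1)$. For $0\le s\le k$, put $u=k-s$ and
$$
\mu_s:=\binom{n-s}{k-s}c^{\binom s2-\binom k2},\qquad \mu:=\mu_0 .
$$
Stirling's formula gives $\mu=n^{k^*-k+o(1)}$. The inequalities $\mu_s\le\mu(k/n)^sc^{s^2/2}$ and $\mu_s\le n^uc^{-u(k+s-1)/2}$ give
\begin{equation}\label{eq:mus}
\mu_s\le\mu\,c^{-su/2+\bigo(s)}\qquad\text{and}\qquad \mu_s\le c^{-su/2+\bigo(u\log k)} .
\end{equation}

\subsection{Weights}

Two edges that Maker claims in the same turn form a \textbf{rare pair}. A set $A$ of edges is \textbf{alive} if Breaker owns none of them. Let $M(A)$ and $\rho(A)$ be the numbers of Maker's edges and of rare pairs in $A$. Fix $\beta\in[0,1/2)$, with $\beta=0$ unless $m=2$. Define
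$$
Y(A):=c^{M(A)-\beta\rho(A)}\ \text{ if $A$ is alive},\qquad Y(A):=0\ \text{ otherwise}.
$$
For disjoint $A$ and $A'$ we have
\begin{equation}\label{eq:Y}
Y(A\cup A')\le Y(A)Y(A')\le Y(A)\,c^{|A'|}.
\end{equation}
The first inequality is an equality if no rare pair has one edge in each set. If $A$ is alive and $A'\subseteq A$, then $Y(A')\le Y(A)$. A vertex set $S$ is alive if $E(S)$ is, and its \textbf{weight} is $\omega(S):=c^{-\binom{|S|}2}Y(E(S))\le1$.

A \textbf{linear form} is a finite sum of terms $aY(A)$ with constant coefficients $a\ge0$. The \textbf{load} of an edge $e$ in the form is the total value of the terms with $e\in A$. Let $\theta:=1/(m+b)$. A \textbf{product term} is an expression $a\prod_i X_i^\theta$, where $a\ge0$ and the $X_i$ are linear forms such that no edge occurs in two of them. Suppose that the product term has present value $P$ and that $X_i$ has present value $x_i$. Its \textbf{tangent} is the linear form $\theta P\sum_iX_i/x_i$, or $0$ if $P=0$. A linear form is its own tangent, and the tangent of a sum is the sum of the tangents.

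\begin{lemma}\label{lem:tangent}
When at most $m+b$ further edges are claimed, the change in a product term is at most the change in its tangent.
\end{lemma}

\begin{proof}
A product term of value $0$ stays $0$. Otherwise, let $X_i$ be multiplied by $t_i$. At most $1/\theta$ of the $t_i$ differ from $1$, so the AM--GM inequality gives $\prod_it_i^\theta\le1+\theta\sum_i(t_i-1)$.
\end{proof}

\subsection{Concentration Tools}\label{sec:tools}

We next build a potential that stops weight from gathering on the supersets of one vertex set. Fix $\eta\in(0,1/100]$ and let $C_1:=6/(\eta\theta)$. For $3\le s<k$ and $u=k-s$, put
$$
p=p_s:=\lceil C_1k/u\rceil,\qquad d_s:=C_1kp/s,\qquad \lambda_s:=2\mu_sn^{2s/(p\theta)}\le2\mu_sc^{\eta su/3}.
$$
Let $\pi_s:=d_sd_{s+1}\cdots d_{k-1}$ and $\pi_k:=1$. Since $1\le d_s\le2C_1^2k^2/(su)$ and $k^k/k!\le e^k$,
\begin{equation}\label{eq:pi}
1\le\pi_s\le\pi_3\le(2e^2C_1^2)^k .
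\end{equation}

Let $z=(z_K)$ be a vector with entries in $[0,1]$, indexed by the $k$-subsets of $[n]$, and write
$$
T(S):=\sum_{K\supseteq S}z_K\,\omega(K).
$$
Let $|S|=s$, let $\chi\colon[n]\setminus S\to[p]$ be a colouring, and let $i\in[p]$. For $K\supseteq S$, let $J_i(K)$ be the set of vertices of $K\setminus S$ whose colour is not $i$. Define
$$
X_{S,\chi,i}:=p^uc^{\binom s2-\binom k2}\sum_{K\supseteq S}z_K\,n^{-|J_i(K)|}\,Y\big(E(K\setminus J_i(K))\setminus E(S)\big),
$$
$$
\Psi_S(z):=\E_\chi\prod_{i=1}^p\Big(\frac{X_{S,\chi,i}}{\lambda_s}\Big)^\theta,\qquad\quad \Psi(z):=\sum_{3\le|S|<k}\Psi_S(z),
$$
where $\chi$ is uniformly random. For fixed $S$ and $\chi$, the forms $X_{S,\chi,i}$ involve disjoint sets of edges. Hence $\Psi(z)$ is a sum of product terms. Each $\Psi_S$ is nondecreasing in $z$ and homogeneous of degree $p\theta\ge2$.

If $T(S)>0$, let $\nu_S$ be the distribution that gives each $K\supseteq S$ probability $z_K\omega(K)/T(S)$. At most $k|J_i(K)|$ edges of $K$ meet $J_i(K)$, and $n\le c^k$. So~\eqref{eq:Y} yields
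\begin{equation}\label{eq:Xlower}
X_{S,\chi,i}\ \ge\ p^u\,\frac{T(S)}{\omega(S)}\;\E_{K\sim\nu_S}\,c^{-2k|J_i(K)|}.
\end{equation}

\begin{lemma}\label{lem:spread}
There is a constant $s_1\ge3$, depending only on $m$, $b$ and $\eta$, with the following properties.
\begin{itemize}
\item[(a)] At the start of the game, $\Psi(z)=o(1)$ for all $z$.
\item[(b)] In any position, suppose that $\Psi(z)\le1$, that $s_1\le s=|S|<k$, and that $T(S\cup\{v\})\le T(S)/d_s$ for all $v\notin S$. Then $T(S)\le\omega(S)\,\mu_s\,c^{\eta su}$.
\end{itemize}
\end{lemma}

\begin{proof}
At the start, $Y\equiv1$. If $n_i$ vertices have colour $i$, then $\sum_{K\supseteq S}n^{-|J_i(K)|}\le(n_i+1)^u/u!$. Moreover, $\prod_i(n_i+1)\le(n/p+1)^p$ and $(n+p)^u/u!\le2\binom{n-s}{u}$. Thus $\prod_iX_{S,\chi,i}\le(2\mu_s)^p$, and so $\Psi_S(z)\le n^{-2s}$. Summing over $S$ proves~(a).

For (b), we may assume that $T(S)>0$. Sample $K_1,\ldots,K_p$ independently from $\nu_S$, and put
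$$
Q(\chi):=\E_{K_1,\ldots,K_p}\,c^{-2k\sum_i|J_i(K_i)|}\le1 .
$$
Fix the samples. With probability at least $p^{-pu}$, every vertex of $\bigcup_iK_i\setminus S$ is coloured with the index of the first sample that contains it. In that case $\sum_i|J_i(K_i)|\le\sum_{i<i'}|(K_i\cap K_{i'})\setminus S|$. By hypothesis, the last sum has mean at most $\binom p2u/d_s$. Jensen's inequality now gives
$$
\E_\chi Q^\theta\ \ge\ \E_\chi Q\ \ge\ p^{-pu}c^{-kp^2u/d_s}.
$$
By~\eqref{eq:Xlower}, we have $1\ge\Psi_S(z)\ge\big(T(S)/(\omega(S)\lambda_s)\big)^{p\theta}\,\E_\chi Q^\theta$. Therefore
$$
\frac{T(S)}{\omega(S)}\ \le\ \lambda_s\,p^{u/\theta}c^{kpu/(\theta d_s)}\ \le\ 2p^{u/\theta}\mu_s\,c^{\eta su/2}.
$$
We have $p\le3C_1$ for $s\le k/2$, and $p=\bigo(k)$ always. Hence $2p^{u/\theta}\le c^{\eta su/2}$ for all $s\ge s_1$, if $s_1$ is large enough.
\end{proof}

\subsection{Literature Review}

\subsubsection{Clique Games}

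The upper bound for the unbiased game begins with the potential method of Erd\H{o}s and Selfridge~\cite{ES}. Beck~\cite{BeckSecond} matched it up to a constant. His book~\cite{BeckBook} contains the exact solution, as well as partial results for biased games. Gebauer~\cite{Gebauer} proved that $\cl(n;m,b)\ge(m/\log_2(b+1)-o(1))\log_2n$. For a clique of fixed order and a growing bias, the order of the threshold bias is due to Bednarska and {\L}uczak~\cite{BL}.

\subsubsection{Techniques}

Several tools below have earlier sources. Subtracting a second potential to control overlaps, and letting the family of dangerous sets grow during play, are ideas of Beck~\cite{BeckSecond,BeckBook}. Charging a clique at a stopping time also appears in work on clique queries by Conlon, Fox, Grinshpun and He~\cite{CFGH} and by Roy Choudhury and Rao~\cite{RR}. Lemma~\ref{lem:test} is a game version of the deletion lemma of R\"odl and Ruci\'nski~\cite{RoRu}. The exponent $\theta$ is modelled on Finner's inequality~\cite{Finner}. Bounding all rooted counts at once follows Kim and Vu~\cite{KV}, and passing to a maximal heavy set is the spread argument of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}. We prove all the versions that we use.

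\section{Lower Bound}\label{sec:lower}

In this section $m$ and $b$ are arbitrary, $\beta=0$ and $\eta=1/100$. We first show that a small value of $\Psi$ leaves little weight on any three vertices. It will follow that few of Maker's candidate cliques contain two edges from the same round.

\begin{lemma}\label{lem:codegree}
There is a constant $C_2=C_2(m,b)$ such that, if $\mu\ge n^{C_2}$ and $\Psi(z)\le1$, then $T(S)\le2\mu n^{-2.7}$ for every set $S$ of three vertices.
\end{lemma}

\begin{proof}
By~\eqref{eq:pi}, we can choose $C_2$ so that $(1+3C_1)^k\pi_3n^{s_1+1}\le n^{C_2}$. Put $\kappa_s:=\pi_s+\mu n^{-0.9s}$. It suffices to show that $T(S)\le\kappa_{|S|}$ whenever $3\le|S|\le k$. Let $S$ be a largest counterexample and let $s=|S|$. Weights are at most $1$, so $s<k$. Note that~\eqref{eq:mus} gives
\begin{equation}\label{eq:compare}
8\mu_sc^{\eta su}\le\mu n^{-0.9s}\ \text{ if } s\le k/50,\qquad\quad \mu_sc^{\eta su}\le1\ \text{ if } s>k/50 .
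\end{equation}

Suppose first that $s\ge s_1$. For $v\notin S$ we have $T(S\cup\{v\})\le\kappa_{s+1}\le\kappa_s/d_s$. Lemma~\ref{lem:spread}(b) and~\eqref{eq:compare} then give $T(S)\le\kappa_s$, a contradiction.

Suppose now that $s<s_1$, so that $p\le3C_1$. Let $V_i:=p^u\,\nu_S\{K:J_i(K)=\emptyset\}$, which is a function of $\chi$ with mean $1$. For independent $K,K'\sim\nu_S$,
$$
\E_\chi V_i^2=\E\sum_{U\subseteq(K\cap K')\setminus S}(p-1)^{|U|}\le1+\sum_{t\ge1}\binom ktp^t\,\frac{\kappa_{s+t}}{\kappa_s}=1+o(1),
$$
because $\kappa_{s+t}/\kappa_s\le n^{-0.9t}+\pi_3n^{s_1}/\mu$. By Chebyshev's inequality, with probability at least $1/2$ all the $V_i$ are at least $1/2$. By~\eqref{eq:Xlower}, $X_{S,\chi,i}\ge T(S)V_i$. Hence $1\ge\Psi_S(z)\ge\frac12\big(T(S)/(2\lambda_s)\big)^{p\theta}$. So $T(S)\le4\lambda_s\le\kappa_s$ by~\eqref{eq:compare}, again a contradiction.
\end{proof}

Maker works with the quantities
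$$
L(z):=T(\emptyset)-\mu\Psi(z),\qquad \alpha_t:=\mu/4-t\mu n^{-2.5}.
$$
The game has fewer than $n^2$ rounds, so $\alpha_t$ stays positive.

\begin{algorithms}\label{alg:maker}
After $t$ rounds, choose $z$ with $L(z)\ge\alpha_t$ so that $\sum_Kz_K$ is as small as possible. Let $\Lambda$ be the tangent of $\mu\Psi(z)$. The value $v(e)$ of a free edge $e$ is its load in the linear form $T(\emptyset)$ minus its load in $\Lambda$. Claim $m$ free edges of largest value.
\end{algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $k=\lfloor k^*-C_2-1\rfloor$, so that $\mu\ge n^{C_2}$. We show by induction that after $t$ rounds some $z$ satisfies $L(z)\ge\alpha_t$. For $t=0$ the all-ones vector does, by Lemma~\ref{lem:spread}(a).

Assume the statement for $t$. The vector $z$ in Algorithm~\ref{alg:maker} exists by compactness. Its minimality gives $L(z)=\alpha_t$, and also
$$
\alpha_t>L(z/2)\ge\tfrac12T(\emptyset)-\tfrac14\mu\Psi(z)=\tfrac12\alpha_t+\tfrac14\mu\Psi(z).
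$$
Thus $\Psi(z)<1$, and Lemma~\ref{lem:codegree} applies.

Write $\Lambda=\sum_K\Lambda_K$, where $\Lambda_K$ collects the terms that come from $K$. These terms involve only edges of $K$. If $z_K>0$, then the present value of $\Lambda_K$ is $\mu z_K$ times the left derivative of $\Psi$ with respect to $z_K$. (Product terms of value $0$ remain $0$ when $z_K$ decreases.) By minimality, decreasing $z_K$ decreases $L$. Hence
\begin{equation}\label{eq:stationary}
\Lambda_K\le z_K\,\omega(K)\qquad\text{for every }K .
\end{equation}
In particular, $v(e)\ge0$ for every free edge $e$.

Now keep $z$ fixed and play the round. By Lemma~\ref{lem:tangent}, the change in $L(z)$ is at least the change in $T(\emptyset)-\Lambda$. Suppose that $A$ contains $i$ of Maker's new edges and $i'$ of Breaker's. If $i+i'\le1$, then $Y(A)$ changes by exactly $(ib/m-i')Y(A)$. Otherwise this expression is in error by $\bigo(Y(A))$. Summing these expressions over all terms of $T(\emptyset)-\Lambda$ gives
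$$
\frac bm\sum_{e\text{ new for Maker}}v(e)\ -\sum_{e\text{ new for Breaker}}v(e),
$$
which is nonnegative by Maker's choice. The errors come only from sets $K$ that contain two new edges, and each such $K$ contains one of $\bigo(1)$ triples of vertices. By~\eqref{eq:stationary} and Lemma~\ref{lem:codegree}, the total error is $\bigo(\mu n^{-2.7})$. So $L(z)\ge\alpha_{t+1}$ after the round.

At the end of the game, some $z$ has $T(\emptyset)\ge L(z)>0$. Thus some $k$-set is alive. No edge is free, so Maker owns all its edges.
\end{proof}

\section{Upper Bound}\label{sec:upper}

In this section $m=2$ and $b\le3$, so $c=1+b/2$. We define $\beta$ by $c^{2-\beta}=1+b$. For $b=1,2,3$ it is about $0.290$, $0.415$ and $0.487$, so
$$
\gamma:=1/2-\beta>0 .
$$
Each edge lies in at most one rare pair, and we call the other edge of that pair its \textbf{partner}. Hence $Y(A)\ge c^{3M(A)/4}$ whenever $A$ is alive. Also, deleting a vertex from a set of at most $k$ vertices destroys fewer than $k$ of the rare pairs in that set.

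\subsection{Breaker's Strategy}

Time $0$ is the start of the game, and time $\tau\ge1$ is the moment after Maker's $\tau$th turn. Breaker keeps a potential $\Phi$, which is a sum of linear forms and product terms. At any time he may \textbf{register} new summands. Their \textbf{cost} is their value at that time.

\begin{algorithms}\label{alg:breaker}
After making the registrations, form the tangent of $\Phi$. Then, $b$ times in succession, claim a free edge whose current load in this linear form is largest.
\end{algorithms}

\begin{lemma}\label{lem:potential}
At every time, $\Phi$ is at most $1+b$ times the total cost so far.
\end{lemma}

\begin{proof}
Maker's first turn multiplies each $Y(A)$ by at most $1+b$. It affects at most two factors of a product term, so it multiplies $\Phi$ by at most $1+b$.

Consider a turn of Breaker and the turn of Maker that follows it. Let $\ell$ be the load of Breaker's last edge when he claims it. His turn lowers the tangent by at least $b\ell$ and leaves every free edge with load at most $\ell$. If Maker then claims $i\le2$ edges of $A$, she multiplies $Y(A)$ by $1+ib/2$, by the choice of $\beta$. So she raises the tangent by at most $b\ell$. By Lemma~\ref{lem:tangent}, the two turns together do not increase $\Phi$.
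\end{proof}

We will describe registrations of total cost $o(1)$. The cost of those made at a given time is estimated under the assumption that $\Phi<1$ until then. By Lemma~\ref{lem:potential} and induction on time, this assumption always holds. Thus Breaker prevents any event that would force $\Phi\ge1$.

\begin{lemma}\label{lem:test}
Let $X$ be a linear form of present value at most $x$, where $x>0$, and suppose that its edge sets have size at most $k^2$. Let $r\ge1$ be an integer. A registration of cost at most $2^{-r}$ ensures the following. At every later time there is a set of at most $2rk^2$ edges such that the terms of $X$ avoiding it have total value at most $2x$.
\end{lemma}

We call this registration a \textbf{test of order $r$}, and we call the set of edges its \textbf{exceptional set}. At each time we fix one exceptional set for each test.

\begin{proof}
Register $(2x)^{-r}\sum a_1\cdots a_r\,Y(A_1\cup\cdots\cup A_r)$, where the sum is over all sequences of terms $a_iY(A_i)$ of $X$ with pairwise disjoint edge sets. By~\eqref{eq:Y}, the cost is at most $2^{-r}$.

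Suppose that at some time there is no exceptional set. Take any $A_1,\ldots,A_i$ with $i<r$. The terms that avoid their edges and the partners of their edges have total value greater than $2x$. For these terms, $Y$ is multiplicative in~\eqref{eq:Y}. Summing over $A_r$, then $A_{r-1}$, and so on, shows that the registered form exceeds $1$. This contradicts $\Phi<1$.
\end{proof}

\subsection{Destroying Rare Pairs}

The next lemma finds vertices that can be deleted and later recovered from the others.

\begin{lemma}\label{lem:destroy}
Let $a\ge1$, and let $I$ be a set of at most $k$ vertices that spans at least $ak$ rare pairs. Then there are $y\in I$ and $Z\subseteq I\setminus\{y\}$ with $|Z|\ge\sqrt a/3$ such that, for each $v\in Z$, there is $x(v)\in I\setminus Z$ for which $v$ is an endpoint of the partner of $x(v)y$.
\end{lemma}

\begin{proof}
Write each rare pair as $\{xy,e\}$ with $x\notin e$. Some vertex $y$ is used by at least $a$ pairs. Their edges $e$ are distinct, so these edges cover at least $\sqrt a$ vertices other than $y$. For each such vertex $v$, choose one of these pairs with $v\in e$ and put $x(v):=x\ne v$. In the graph with edges $v\,x(v)$, every subgraph has at most as many edges as vertices, so the graph is $3$-colourable. Let $Z$ be a largest colour class among the covered vertices.
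\end{proof}

\subsection{Cliques with Many Rare Pairs}

Put $f:=\lceil k^{1.95}\rceil$ and $D:=c^{k^{0.9}}$. A set of at most $k$ vertices is \textbf{nearly complete} if it is alive and spans at most $f$ free edges. We will show that few nearly complete $k$-sets have many rare pairs. Breaker registers two kinds of tests at time $0$.

The first kind has order $k^3$. There is one such test for each set $H$ with $1\le|H|<k$, applied to $\sum_{v\notin H}Y(\{vh:h\in H\})$ with $x=n$. Let $W(H,\phi)$ be the set of vertices outside $H$ that send no edge of Breaker and at most $\phi$ free edges to $H$. The test gives
\begin{equation}\label{eq:nbhd}
|W(H,\phi)|\le2k^5+2n\,c^{-3(|H|-\phi)/4}.
\end{equation}

A test of the second kind is indexed by a nonempty set $W\subseteq[n]$, an integer $0\le i<k^{0.2}$, a graph $R$ on $W$ with at most $k^{6i}|W|$ edges, and a digraph $\Gamma$ on $W$ with out-degrees at most $k$. It has order $r=k^{6i+3}|W|$ and is applied to
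\begin{equation}\label{eq:test2}
\sum_{I,S,J}\ \Big(\prod_{v\in I}\frac{|N_R[v]|}{D|W|}\Big)\,Y\big(E(S)\setminus(R\cup J)\big).
\end{equation}
Here $I\subseteq S\subseteq W$ and $|S|\le k$, every vertex of $S$ is reachable from $I$ in $\Gamma[S]$, and $J$ is a set of at most $k^{1.8}$ pairs in $S$. We have $\sum_v|N_R[v]|\le D|W|$, so the products sum to at most $e$ over all $I$. Given $I$, there are at most $(k^2+1)^k$ choices for $S$, and then at most $k^{2k^{1.8}}$ choices for $J$. We may therefore take $x=c^f/2$. For given $|W|$ and $i$ there are at most $2^{r/2}$ tests. Hence the tests of both kinds have total cost $o(1)$.

Fix a time. Let $W$ be nonempty and let $P\subseteq[n]$ have size at most $3k^{0.6}$. Let $\Gamma_P$ be the digraph on $W$ in which $x\to v$ if $v$ is an endpoint of the partner of $xy$ for some $y\in P$. Put $R_0=\emptyset$. Obtain $R_{i+1}$ from $R_i$ by adding the edges inside $W$ of the exceptional set of the test $(W,i,R_i,\Gamma_P)$. By induction, $|R_i|\le k^{6i}|W|$. The graphs $R_i$ with $i<k^{0.2}$, over all $P$, are the \textbf{graphs of $W$}. There are $c^{\bigo(k^{1.6})}$ of them.

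\begin{lemma}\label{lem:key}
Let $S\subseteq W$ be nearly complete. There are a graph $R$ of $W$ and a set $I\subseteq S$ spanning at most $k^{1.8}$ rare pairs such that
\begin{equation}\label{eq:key}
\sum_{v\in I}(a_v-2\ell_v)+2\gamma\sum_{v\in S\setminus I}a_v\le5f,
\end{equation}
where $a_v:=|S\setminus N_R[v]|$ and $\ell_v:=\log(|W|/|N_R[v]|)$.
\end{lemma}

\begin{proof}
Start with $I=S$. While $I$ spans more than $k^{1.8}$ rare pairs, apply Lemma~\ref{lem:destroy} with $a=k^{0.8}$, delete $Z$ from $I$, and record $y$ in a set $P$. There are at most $3k^{0.6}$ steps. At the end, all of $S$ is reachable from $I$ in $\Gamma_P[S]$.

For some $i<k^{0.2}$, the set $J:=E(S)\cap(R_{i+1}\setminus R_i)$ has size at most $k^{1.8}$. Take $R=R_i$ and $A=E(S)\setminus(R\cup J)$. Then $A$ avoids the exceptional set, so its term in~\eqref{eq:test2} is at most $c^f$. Hence
$$
\log Y(A)\le f+k^{1.9}+\sum_{v\in I}\ell_v .
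$$
On the other hand, $M(A)\ge\frac12\sum_{v\in S}a_v-f-k^{1.8}$. A rare pair in $A$ that is not inside $I$ has an edge at a vertex of $S\setminus I$, so $\rho(A)\le k^{1.8}+\sum_{v\in S\setminus I}a_v$. Substituting these bounds into $\log Y(A)=M(A)-\beta\rho(A)$ gives~\eqref{eq:key}.
\end{proof}

Call $W$ \textbf{small} if $|W|\le D^6$. If $W$ is not small, its \textbf{children} are the nonempty sets of size at most $|W|/D$ that have the form $N_R[v]$ or $\{v\in W:|N_R[v]|\ge t\}$, where $R$ is a graph of $W$ and $t\in[n]$. The \textbf{descendants} of $W$ are $W$ itself and the descendants of its children. There are at most $k^{0.1}$ generations, so $W$ has $c^{\bigo(k^{1.7})}$ descendants.

Given a nearly complete set $K$, define the \textbf{excess} of a nonempty set $W$ by
$$
\ex(W):=|K\cap W|-2\log|W| .
$$
When Lemma~\ref{lem:key} is applied with $S=K\cap W$, we have
\begin{equation}\label{eq:diff}
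a_v-2\ell_v=\ex(W)-\ex(N_R[v]).
\end{equation}
If $W$ is not small and $N_R[v]$ is not its child, then $\ell_v<k^{0.9}$, and so $a_v-2\ell_v\ge-2k^{0.9}$.

\begin{lemma}\label{lem:descent}
Fix $\zeta>0$ and let $K$ be nearly complete. If some descendant of $W_0$ has excess at least $\zeta k$, then some small descendant of $W_0$ contains at least $\zeta k/2$ vertices of $K$.
\end{lemma}

\begin{proof}
Choose a descendant $W$ that maximizes
$$
\ex(W)-\frac{\zeta k}{2}\cdot\frac{\ln(1+\log|W|)}{\ln k}.
$$
The subtracted term lies in $[0,\zeta k/2]$, so $|K\cap W|\ge\ex(W)\ge\zeta k/2$. It remains to show that $W$ is small.

Suppose not. By maximality, every child $U$ of $W$ has $\ex(W)-\ex(U)\ge0$. If $|U|\le|W|^{2/3}$, then this difference is at least $\sigma:=\zeta k/(6\ln k)$. Apply Lemma~\ref{lem:key} to $S=K\cap W$, and let $U:=\{v\in W:|N_R[v]|\ge|W|^{1/2}\}$. Then $|U|\le D|W|^{1/2}\le|W|^{2/3}$, so $U$ is empty or a child. In either case $|S\setminus U|\ge\sigma$.

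For $v\in S\setminus U$, the set $N_R[v]$ is a child of size less than $|W|^{1/2}$. So $a_v\ge a_v-2\ell_v\ge\sigma$ by~\eqref{eq:diff}. Every other vertex contributes at least $-2k^{0.9}$ to~\eqref{eq:key}. The left side of~\eqref{eq:key} is therefore at least $2\gamma\sigma^2-2k^{1.9}$, which exceeds $5f$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:many}
Fix $\eps\in(0,1)$. With registrations of total cost $o(1)$, Breaker prevents every copy of $K_k$ that has at least $\eps k^2$ rare pairs.
\end{lemma}

\begin{proof}
Put $\delta=\eps/2$ and $\zeta=\gamma\delta^2/100$. We claim that, at any time, at most $c^{0.74f}$ nearly complete $k$-sets span at least $\delta k^2$ rare pairs. Let $K$ be such a set. We describe $K$ in three steps and count the descriptions.

\emph{Step 1: some child of $[n]$ has excess at least $\zeta k$.} Suppose not, and apply Lemma~\ref{lem:key} with $S=K$ and $W=[n]$. Since $\ex([n])=-\bigo(\log k)$, we get $a_v-2\ell_v\ge-2\zeta k$ for all $v\in K$. The set $\{v:\ell_v\le\delta k/10\}$ has size at most $Dc^{\delta k/10}$, so it is empty or a child. It thus contains at most $\zeta k+\delta k/5+2k^{0.9}\le\delta k/4$ vertices of $K$. Since $I$ spans at most $k^{1.8}$ rare pairs, $|K\setminus I|\ge\delta k/2$. So at least $\delta k/4$ vertices of $K\setminus I$ have $a_v\ge\delta k/5-2\zeta k\ge\delta k/10$. The left side of~\eqref{eq:key} is then at least $(\gamma\delta^2/20-2\zeta)k^2>5f$, a contradiction.

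\emph{Step 2: describing $0.7k$ vertices.} By Step~1 and Lemma~\ref{lem:descent}, a small descendant of $[n]$ meets $K$ in a set $H$ of size $h\ge\zeta k/2$. Suppose that $h<0.7k$, and let $W_0=W(H,k^{0.98})$. This set contains all but $o(k)$ vertices of $K\setminus H$. By~\eqref{eq:nbhd},
$$
\ex(W_0)\ge k-h-\max\{0,\,k-3h/2\}-o(k)\ge\zeta k/5 .
$$
By Lemma~\ref{lem:descent}, a small descendant of $W_0$ contains at least $\zeta k/10$ further vertices of $K$. Add them to $H$ and repeat. After $\bigo(1)$ repetitions, $|H|\ge0.7k$. Each repetition is described by a descendant and at most $k$ of its vertices, for which there are $c^{\bigo(k^{1.7})}(D^6+1)^k$ choices. So there are $c^{\bigo(k^{1.9})}$ possibilities for the final $H$.

\emph{Step 3: the remaining vertices.} A vertex of $K\setminus H$ that sends $\phi\le k$ free edges to $H$ lies in $W(H,\phi)$. By~\eqref{eq:nbhd}, this set has size at most $2k^5+2c^{0.75\phi-0.02k}\le k^6c^{0.73\phi}$. The values $\phi$ can be chosen in at most $(k+1)^k$ ways, and they sum to at most $f$. Hence there are at most $c^{0.73f+\bigo(k^{1.9})}\le c^{0.74f}$ possibilities for $K$. This proves the claim.

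At each time, Breaker considers every set in the claim that has at least $f-1$ free edges. He registers $c^{-3(f-1)/4}Y(A)$, where $A$ is the set of those free edges. The total cost is at most $n^2c^{0.74f-3(f-1)/4}=o(1)$.

Suppose that Maker completes a clique with at least $\eps k^2$ rare pairs. When it first became nearly complete, it had at least $f-1$ free edges and at least $\eps k^2-f\ge\delta k^2$ rare pairs. So a term was registered for it. That term is now at least $1$, a contradiction.
\end{proof}

\subsection{Cliques with Fewer Rare Pairs}

The errors in the previous subsection are too large for cliques with $o(k^2)$ rare pairs. For these cliques we destroy the rare pairs in the order in which they appear. Assume that $\mu\le1$, and set
$$
t:=\lceil3/\gamma\rceil,\qquad\eta:=\frac{\gamma}{40t(t+3)},\qquad\eps:=\frac{\eta}{400}.
$$
Let $C_0$ be a sufficiently large constant, depending only on $b$. At time $0$, Breaker registers $\Psi(z)$ for the all-ones vector $z$ and this value of $\eta$. By Lemma~\ref{lem:spread}(a), the cost is $o(1)$. By monotonicity, $\Psi(z)\le1$ then holds for every $z$ at every time.

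The \textbf{deficit} $\df(S)$ of an alive vertex set $S$ is half the number of its free edges plus $\beta$ times the number of its rare pairs. Thus $\omega(S)\le c^{-\df(S)}$. Since $\beta<1/2$, deleting a vertex from a set of size at most $k$ lowers the deficit by at most $k/2$.

\begin{lemma}\label{lem:watch}
Let $C_0k\le j\le\eps k^2$ and $x>0$. Let $\cF$ be a family of alive $k$-sets of present total weight at most $x$. A registration of cost at most $n^k2^{-k^4}$ ensures the following. At every later time, and for every $\Delta\in[0,j]$, the alive members of $\cF$ with deficit at least $\Delta$ have total weight at most $c^{6\eta j}(x+c^{-\Delta})$.
\end{lemma}

When Breaker makes this registration, we say that he \textbf{watches} $\cF$.

\begin{proof}
Let $q:=\lceil10j/k\rceil$. By the choice of constants and~\eqref{eq:pi}, we have $s_1\le q\le\eta k$, $q^2\le\eta j/3$ and $\pi_3\le c^{\eta j/3}$.

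Fix a time and a value $\Delta$, and let $z$ be the indicator vector of the alive $k$-sets with deficit at least $\Delta$. We first show that
\begin{equation}\label{eq:cluster}
T(S)\le\pi_{|S|}\,c^{-(1-5\eta)\Delta}\qquad\text{whenever } q\le|S|\le k .
\end{equation}
This is clear for $|S|=k$. Let $S$ be a largest counterexample, with $s=|S|$ and $u=k-s$. By maximality, Lemma~\ref{lem:spread}(b) applies to $S$. Use the first bound in~\eqref{eq:mus} if $s\le k/2$, and the second otherwise. This gives
$$
T(S)\le\omega(S)\,c^{-(1/2-2\eta)su}.
$$
If $u>\eta k$, then $su\ge qk/2\ge5j$, so $T(S)\le c^{-j}$. If $u\le\eta k$, then $T(S)\le c^{-\df(S)-(1-5\eta)uk/2}$. Moreover, $\df(S)+uk/2\ge\Delta$, because $T(S)>0$. Both cases contradict the choice of $S$, which proves~\eqref{eq:cluster}.

To watch $\cF$, Breaker registers a test of order $k^4$ for each set $H$ with $|H|<q$, applied to
$$
c^{-\binom k2}\sum_{H\subseteq K\in\cF}Y\big(E(K)\setminus E(H)\big).
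$$
This form has present value at most $x$. At a later time, let $Z_H$ be the set of vertices outside $H$ that are covered by the exceptional set. Then $|Z_H|\le4k^6$.

For $K\in\cF$, start with $H=\emptyset$. Repeatedly add a vertex of $K\cap Z_H$ to $H$, until $|H|=q$ or there is no such vertex. At most $k^{7q}$ sets $H$ arise. By~\eqref{eq:Y}, the sets $K$ that stop at a given $H$ with $|H|<q$ have total weight at most $2xc^{q^2}$. For $|H|=q$ we use~\eqref{eq:cluster}. The weight in question is therefore at most
$$
k^{7q}\big(2xc^{q^2}+\pi_3c^{5\eta j-\Delta}\big)\le c^{6\eta j}(x+c^{-\Delta}),
$$
as required.
\end{proof}

\begin{lemma}\label{lem:fewer}
With registrations of total cost $o(1)$, Breaker prevents every copy of $K_k$ whose number of rare pairs lies between $C_0k$ and $\eps k^2$.
\end{lemma}

\begin{proof}
Breaker does the following for each integer $j$ in this range. Put
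$$
g:=\Big\lfloor\frac{j}{(t+2)tk}\Big\rfloor,\qquad B:=gtk,\qquad\Delta_i:=\beta j+(1-\beta)(t+1-i)B\quad(1\le i\le t).
$$
Since $C_0$ is large, $g\ge9t$ and $(t+2)B\le j\le(t+3)B$. Also $\Delta_i\le j$.

A \textbf{pattern} is a list of triples $(v,x,y)$ of labels from $[3gt^2]$, divided into $t$ consecutive blocks of $gt$ triples. We call $v$ the \textbf{head} of its triple, and we impose two conditions. First, a head differs from the other labels of its triple and occurs in no later triple. Second, each block uses at most $g(t+1)$ labels besides its own heads. There are $k^{\bigo(j/k)}=c^{o(j)}$ patterns. An injection $\varphi$ from labels to vertices \textbf{satisfies} $(v,x,y)$ if the edge $\varphi(x)\varphi(y)$ has a partner with endpoint $\varphi(v)$.

Fix a pattern and times $0<\tau_1<\cdots<\tau_t$. Let $U_i$ be the set of labels used in blocks $i,\ldots,t$, with $U_{t+1}=\emptyset$. We define a family $\cF_i(\varphi)$ for each $0\le i\le t$ and each injection $\varphi\colon U_{i+1}\to[n]$.
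\begin{itemize}
\item At time $0$, the family $\cF_0(\varphi)$ consists of all $k$-sets that contain the image of $\varphi$.
\item At time $\tau_i$, the family $\cF_i(\varphi)$ consists of the alive $k$-sets of deficit at least $\Delta_i$ that belong to some $\cF_{i-1}(\varphi')$. Here $\varphi'$ ranges over the extensions of $\varphi$ to $U_i$ that satisfy all triples of block $i$ at that time.
\end{itemize}
Breaker watches each family with $i<t$ from the moment it is defined. At time $\tau_t$ he registers $c^{\beta j}\sum_{K\in\cF_t}\omega(K)$. He does this for all patterns and all sequences of times. This is possible during play, because $\cF_i$ does not depend on $\tau_{i+1},\ldots,\tau_t$.

\emph{The cost.} Breaker watches $n^{\bigo(k)}$ families, which costs $o(1)$ in total. To bound their weights, let $u_i=|U_i\setminus U_{i+1}|$. The $gt$ heads of block $i$ lie in $U_i\setminus U_{i+1}$, and $u_i-gt\le g(t+1)$. To extend $\varphi$, first place the other new labels, and then place the heads in reverse order. Each head has at most two possible images. So there are at most $2^{gt}n^{u_i-gt}$ extensions.

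By Lemma~\ref{lem:watch} and induction, $\cF_i(\varphi)$ has weight at most $x_i$ when it is defined, where
$$
x_0=(k/n)^{|U_1|},\qquad x_i=2^{gt}n^{u_i-gt}c^{6\eta j}\big(x_{i-1}+c^{-\Delta_i}\big).
$$
Breaker uses these bounds when he watches the families. Since $\sum_iu_i=|U_1|=\bigo(j/k)$, the recurrence gives
$$
x_t\le c^{7t\eta j}\Big(n^{-gt^2}+\sum_{i=1}^tn^{(t+1-i)g(t+1)}c^{-\Delta_i}\Big).
$$
We have $n^{-gt^2}\le c^{-tB/2}\le c^{-\beta j-B}$, because $t/2-\beta(t+3)=\gamma t-3\beta\ge1$. We also have $n^{g(t+1)}\le c^{(1+\gamma)B/2}$ and $1-\beta=1/2+\gamma$. So each term of the sum is at most $c^{-\beta j-\gamma B/2}$.

For large $C_0$, there are at most $c^{o(j)}n^{2t}\le c^{\eta j}$ choices of pattern and times. Since $8t\eta j\le\gamma B/5$, the registrations made at the times $\tau_t$ cost at most
$$
(t+1)\,c^{8t\eta j-\gamma B/2}\le(t+1)\,c^{-3\gamma k/10}
$$
in total. The sum of these bounds over $j\le k^2$ is $o(1)$.

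\emph{Replaying the clique.} Suppose that Maker completes a clique $K$ with exactly $j$ rare pairs. Let $\tau_i$ be the first time at which $K$ has $(i+1)B$ rare pairs. Each later rare pair of $K$ consists of two edges that are free at time $\tau_i$. So at that time
$$
\df(K)\ge j-(i+1)B+\beta(i+1)B\ge\Delta_i .
$$
Start with $I=K$. At each time $\tau_i$, apply Lemma~\ref{lem:destroy} $g$ times with $a=9t^2$. On each application, delete exactly $t$ vertices $v\in Z$ from $I$ and record the triples $(v,x(v),y)$. The first $igt$ deletions destroy at most $iB$ rare pairs. So at least $B\ge9t^2k$ rare pairs remain, and the lemma always applies.

After the vertices are labelled, the recorded triples form a pattern whose $i$th block is satisfied at time $\tau_i$. By induction on $i$, the set $K$ lies in the corresponding family $\cF_i(\varphi)$. Hence the term $c^{\beta j}\omega(K)$ was registered. It equals $1$ when $K$ is complete, a contradiction.
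\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $k=\lceil k^*+C_0+1\rceil$, so that $\mu\le n^{-C_0-1+o(1)}$. Breaker follows Algorithm~\ref{alg:breaker} and makes all the registrations above. By Lemmas~\ref{lem:many} and~\ref{lem:fewer}, he prevents every copy of $K_k$ with at least $C_0k$ rare pairs.

At time $0$ he also registers $c^{\beta C_0k}\sum_K\omega(K)$, where the sum is over all $k$-sets. The cost is at most $n^{C_0}\mu=o(1)$. A completed clique with fewer than $C_0k$ rare pairs would contribute at least $1$ to this form. So Maker builds no copy of $K_k$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have determined $\cl(n;m,b)$ up to an additive constant when $m=1$, and when $m=2$ and $b\le3$. Two questions are left by our arguments.
\begin{itemize}
\item Our constants are large. Beck's exact formula predicts that $\cl(n;2,2)=\lfloor k^*-2+o(1)\rfloor$. Deciding this would need a finer analysis of cliques with $\bigo(k)$ rare pairs.
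\item The upper bound uses both $m=2$ and $\beta<1/2$, and the second condition fails for $b\ge4$. Gebauer's strategy shows that some restriction on the biases is necessary. For which other pairs $(m,b)$ does $\cl(n;m,b)=k^*+\bigo(1)$ hold?
\end{itemize}

\end{document}
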